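\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A Gaussian test function for the Prandtl equation]{Ill-posedness of the Prandtl equation\\ by a Gaussian test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'erard-Varet and Nguyen proved that the Prandtl equation, linearized at a suitable steady shear flow, has no local solution for some smooth initial data. We give a short proof from first principles. Integration against a complex Gaussian centred at the critical point of the shear flow turns the equation into a scalar ODE, from which non-existence can be read off. The datum is explicit, does not depend on the lifespan, and lies in every tangential Gevrey class of order greater than $2$. The same computation gives their two other theorems, on the nonlinear flow and on ill-posedness in space.
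\end{abstract}


\maketitle

\section{Introduction}

The Prandtl equation describes a slightly viscous fluid in a thin layer along a wall $y=0$. This note is about perturbations of a steady shear flow $(u_s(y),0)$, maintained by a forcing, where
$$u_s(0)=0,\qquad u_s-U\in C_c^\infty([0,\infty))$$
and $U\ge0$ is the constant outer velocity. A perturbation $(u,v)$ obeys
\begin{equation}\label{P}
\left\{
\begin{aligned}
\pa_tu+u_s\pa_xu+u_s'v-\pa_y^2u&=F,&& y>0,\\
\pa_xu+\pa_yv&=0,&& y>0,\\
u=v&=0,&& y=0,
\end{aligned}
\right.
\end{equation}
with $F=-u\pa_xu-v\pa_yu$ for the \emph{nonlinear} equation and $F=0$ for the \emph{linearized} one. With $\T=\RR/2\pi\ZZ$, two problems will be considered:
\begin{itemize}
\item \emph{the initial value problem (IVP)}, where $0<t<T$, $x\in\T$, and $u$ is prescribed at $t=0$;
\item \emph{the boundary value problem (BVP)}, where $t\in\T$, $0<x<X$, and $u$ is prescribed at $x=0$.
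\end{itemize}
The equations are meant in the sense of distributions. In the IVP, $u$ is taken continuous on $[0,T)$ with values in distributions of $(x,y)$, and $u(0)$ is the datum.

The Prandtl equation is locally solvable for data that are monotone in $y$ \cite{OS}, analytic \cite{SC}, or of Gevrey class $2$ in $x$ \cite{DG}. On the other hand, a non-degenerate critical point of $u_s$ makes the tangential frequency $k$ grow at a rate of order $\sqrt k$. This instability was found formally by Cowley, Hocking and Tutty \cite{CHT} and proved by G\'erard-Varet and Dormy \cite{GD}. We know of two ways of deducing from it that solutions fail to exist.
\begin{itemize}
\item G\'erard-Varet and Nguyen \cite{GN} take from \cite{GD} growing quasimodes of arbitrarily high order, which rest on a spectral problem for a third order ODE. They conclude with the closed graph theorem, Duhamel's formula and a uniqueness theorem.
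\item De Anna and Kortum solved that spectral problem in closed form \cite{DK1}. In \cite{DK2}, which treats shear flows evolving by the heat equation, they glue the explicit profile to an outer solution and correct the result by means of an $e^{C\sqrt k\,t}$ bound on the propagator. A superposition of these modes gives a datum of Gevrey class $4$ with no solution.
\end{itemize}
\emph{The purpose of this note is to prove the theorems of \cite{GN} without constructing any growing solution, exact or approximate.}

\medskip
As in \cite{GN,DK2}, the shear flow is a parabola near its critical point:
\begin{equation}\label{quad}
u_s(y)=b+\beta(y-a)^2\quad\text{on } I:=(a-2d,a+2d),\qquad \beta\ne0,\quad 0<2d<a.
\end{equation}
An example is $u_s=\eta\,y(2-y)+(1-\eta)U$, where $0\le\eta\le1$ is smooth, equals $1$ for $y\le3/2$ and vanishes for $y\ge7/4$. If $U>0$, this flow is positive for $y>0$.

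Fix $\chi\in C_c^\infty(I)$, even about $a$, with $0\le\chi\le1$ and $\chi(y)=1$ for $|y-a|\le d$. Set
$$h(x):=\sum_{k\ge2}e^{-\sqrt k/\ln k}\cos kx .$$
This function is smooth, and even of Gevrey class $s$ for all $s>2$. The main result is the following.

\begin{theorem}[Non-existence for the linearized equation]\label{th1}
Let $u_s$ satisfy \eqref{quad}, and let $u_0(x,y):=h(x)\chi(y)$. For no $T>0$ does the linearized IVP with datum $u_0$ have a solution with
$$u\in L^\infty(0,T;L^2(\T\times\RR_+)).$$
\end{theorem}

Since $u_0$ is smooth and compactly supported, $e^yu_0\in H^\infty(\T\times\RR_+)$. Thus Theorem \ref{th1} contains \cite[Theorem 1.1]{GN}, in which the datum may depend on $T$ and solutions are also required to have $\pa_yu\in L^2$.

For the nonlinear equation, we obtain:

\begin{theorem}[No Lipschitz bound for the nonlinear flow]\label{th2}
Let $u_s$ satisfy \eqref{quad}, and let $m\ge0$ and $\theta>1/2$. There are no constants $K,\delta_0,T>0$ such that, for each datum $u_{\rm in}$ with $\|e^yu_{\rm in}\|_{H^m}\le\delta_0$, the nonlinear IVP has a solution satisfying
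\begin{equation}\label{holder}
\|u\|_{L^\infty(0,T;H^1(\T\times\RR_+))}\le K\|e^yu_{\rm in}\|_{H^m}^{\theta}.
\end{equation}
\end{theorem}

The case $\theta=1$ rules out local $(H^m,H^1)$ Lipschitz well-posedness, which is \cite[Theorem 1.3]{GN}. In the last statement, $x$ is the evolution variable.

\begin{theorem}[Ill-posedness in space]\label{th3}
Let $u_s$ satisfy \eqref{quad} with $b>0$, and let $u_1(t,y):=h(t)\chi(y)$. For no $X>0$ does the linearized BVP with datum $u_1$ have a solution with
$$u\in C([0,X];L^2(\T\times I)).$$
\end{theorem}

If $u_s>0$ for $y>0$, this regularity follows by dominated convergence from the condition $u_su\in L^2_t(\T;C_x([0,X];H^2_y))$ imposed in \cite{GN}. We therefore recover their result on the linearized BVP, \cite[Theorem 1.4]{GN}.

\medskip
All three proofs come from one observation: for a parabolic profile, a Gaussian is an unstable eigenfunction of the \emph{transposed} linearized operator. The quasimodes of \cite{GD} extend far above the critical point, and so they need matching and correctors. The Gaussian is concentrated at that point and can simply be cut off. Moreover it can be tested against any solution, so the question of uniqueness does not arise.

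The eigenvalue is the one computed in \cite{DK1}. The Gaussian also occurs there, as the ground state of a harmonic oscillator from which the direct mode is built by integration. To our knowledge it has not been used as a test function for \eqref{P}. The duality principle is classical. Approximate solutions of the adjoint equation underlie H\"ormander's non-solvability theorem \cite{Ho}, adjoint modes measure the amplitude of unstable waves in receptivity theory \cite{Hi}, and Jeong and Oh \cite{JO} test against wave packets to prove ill-posedness without uniqueness. For non-existence and failure of H\"older bounds in non-hyperbolic systems, see M\'etivier \cite{Me} and Ndoumajoud and Texier \cite{NT}; the latter integrate backward in time, as we do. No result from the references is used in the proofs.

\medskip
Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{sec1}, \ref{sec2} and \ref{sec3} respectively. The note ends with comments, in particular on unsteady shear flows.

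\section{The linearized initial value problem}\label{sec1}

We first describe the test function, and then apply it to the equation. We write $\la f,\phi\ra=\int f\phi\,dy$, without complex conjugation. If $f$ is a distribution in $(t,x,y)$ and $\phi\in C_c^\infty(I)$, this is a distribution in $(t,x)$. Square roots are principal. The constants $C,c>0$ may change from line to line, but do not depend on the parameters $\alpha$ and $k$ below.

For $\alpha$ in the sector $\Sigma:=\{\alpha\in\CC:\ \Re\alpha\ge|\alpha|/2>0\}$, let
$$
g:=e^{-\alpha(y-a)^2/2},\qquad \phi:=\chi g,\qquad \Phi(y):=\int_y^\infty u_s'\phi,\qquad \psi:=u_s\phi-\Phi .
$$
Then $|\phi|\le1$ and $|\psi|\le C$. The function $u_s'\phi$ is odd about $a$, so its integral vanishes. Hence $\Phi$ and $\psi$, like $\phi$, belong to $C_c^\infty(I)$.

\begin{lemma}\label{lem}
For $\alpha\in\Sigma$,
\begin{equation}\label{key}
\phi''-\frac{\alpha^2}{\beta}\,\psi=\Big(\alpha-\frac{b\alpha^2}{\beta}\Big)\phi+r,\qquad\text{where } r\in C_c^\infty(I),\quad |r|\le Ce^{-c|\alpha|}.
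\end{equation}
Moreover, for every continuous function $w$ on $I$,
\begin{equation}\label{dirac}
(\alpha/2\pi)^{1/2}\,\la w,\phi\ra\longrightarrow w(a)\qquad\text{as }|\alpha|\to\infty\text{ in }\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
Put $z=y-a$. From $g'=-\alpha zg$ we get
$$\phi''=(\alpha^2z^2-\alpha)\phi+2\chi'g'+\chi''g.$$
We also get $u_s'\phi=-\frac{2\beta}{\alpha}\chi g'$, so that $\Phi=\frac{2\beta}{\alpha}\big(\phi+\int_y^\infty\chi'g\big)$ after an integration by parts. Therefore
$$\frac{\alpha^2}{\beta}\,\psi=\Big(\frac{b\alpha^2}{\beta}+\alpha^2z^2-2\alpha\Big)\phi-2\alpha\int_y^\infty\chi'g .$$
Subtraction gives the identity in \eqref{key}, with
$$r=2\chi'g'+\chi''g+2\alpha\int_y^\infty\chi'g.$$
The other terms of the identity lie in $C_c^\infty(I)$, hence so does $r$. The derivatives of $\chi$ are supported in $d\le|z|\le2d$, where $|g|\le e^{-d^2|\alpha|/4}$. Thus $|r|\le C(1+|\alpha|)e^{-d^2|\alpha|/4}$, which proves \eqref{key}.

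The function $(\alpha/2\pi)^{1/2}g$ has integral $1$ over $\RR$ and modulus at most $|\alpha|^{1/2}e^{-|\alpha|z^2/4}$. It is thus an approximate identity at $a$. Applying it to $\chi w$ gives \eqref{dirac}.
\end{proof}

Now let $(u,v)$ solve \eqref{P}. By incompressibility,
$$\la u_s'v,\phi\ra=-\la v,\Phi'\ra=\la\pa_yv,\Phi\ra=-\pa_x\la u,\Phi\ra .$$
So the first equation of \eqref{P}, tested against $\phi$, becomes
\begin{equation}\label{tested}
\pa_t\la u,\phi\ra+\pa_x\la u,\psi\ra=\la u,\phi''\ra+\la F,\phi\ra .
\end{equation}
This identity constrains the initial datum. We keep the term $F$ for use in the next section. Let $\hat u_k=\frac1{2\pi}\int_\T ue^{-ikx}dx$, and let $\|\cdot\|$ be the norm of $L^\infty(0,T;L^1(\T\times I))$. For $k\ge1$, denote by $\phi_k,\psi_k,r_k$ the functions associated with
$$\alpha_k:=(i\beta k)^{1/2}\in\Sigma,\qquad \Re\alpha_k=\sqrt{|\beta|k/2}.$$

\begin{proposition}\label{prop}
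For each $T>0$ there are $C,c>0$ such that every solution of the IVP for \eqref{P} with $\|u\|+\|F\|<\infty$ satisfies
\begin{equation}\label{upper}
|\la\hat u_k(0),\phi_k\ra|\le Ce^{-c\sqrt k}\,\|u\|+C\|F\|,\qquad k\ge1.
\end{equation}
\end{proposition}

\begin{proof}
The function $p(t):=\la\hat u_k(t),\phi_k\ra$ is continuous on $[0,T)$ and bounded by $\|u\|$. The $k$th Fourier coefficient of \eqref{tested} is
$$p'=\la\hat u_k,\phi_k''-ik\psi_k\ra+\la\hat F_k,\phi_k\ra .$$
Since $\alpha_k^2/\beta=ik$, identity \eqref{key} turns this into
\begin{equation}\label{ode}
p'=\lambda p+\rho,\qquad\lambda:=\alpha_k-ikb,\qquad \rho:=\la\hat u_k,r_k\ra+\la\hat F_k,\phi_k\ra,
\end{equation}
and $|\rho|\le Ce^{-c\sqrt k}\|u\|+\|F\|$ almost everywhere. In particular $p$ is Lipschitz, and
$$p(0)=e^{-\lambda T/2}\,p(T/2)-\int_0^{T/2}e^{-\lambda t}\rho(t)\,dt .$$
As $\Re\lambda=\sqrt{|\beta|k/2}$, this gives \eqref{upper}.
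\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For the datum $u_0=h\chi$, the left side of \eqref{upper} is $A_k:=|\hat h_k|\,|\la\chi,\phi_k\ra|$. By \eqref{dirac} with $w=\chi$,
\begin{equation}\label{lower}
A_k\ge c\,k^{-1/4}e^{-\sqrt k/\ln k}\qquad\text{for large }k.
\end{equation}
If a solution existed, \eqref{upper} with $F=0$ would give $A_k\le Ce^{-c\sqrt k}$. The two bounds are incompatible as $k\to\infty$.
\end{proof}

\section{The nonlinear initial value problem}\label{sec2}

To prove Theorem \ref{th2} we use small multiples of $u_0$, as is done in \cite{GN} following Guo and Tice \cite{GT}. Proposition \ref{prop} takes the place of the compactness argument of \cite{GN}.

Suppose that $K,\delta_0,T$ exist. For all small $\delta>0$, the datum $\delta u_0$ then has a solution whose norm in $L^\infty(0,T;H^1)$ is at most $C\delta^\theta$, with $C$ independent of $\delta$. Since $v=-\int_0^y\pa_xu$, we have
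$$\|v(t)\|_{L^2(\T\times I)}\le C\|u(t)\|_{H^1}.$$
Hence $\|u\|\le C\delta^\theta$, and by the Cauchy--Schwarz inequality $F=-u\pa_xu-v\pa_yu$ satisfies $\|F\|\le C\delta^{2\theta}$. Proposition \ref{prop} yields
$$\delta A_k\le Ce^{-c\sqrt k}\delta^\theta+C\delta^{2\theta}.$$
For large $k$ we may choose $\delta=e^{-c\sqrt k}$, with this same $c$. We find
$$A_k\le Ce^{-c\theta\sqrt k}+Ce^{-c(2\theta-1)\sqrt k}.$$
Because $\theta>1/2$, this contradicts \eqref{lower}. \qed

\section{Instability in space}\label{sec3}

The BVP is handled by the same identities \eqref{key} and \eqref{tested}, with another value of $\alpha$.

\subsection{Choice of the Gaussian}
Let $b>0$, and let $k\ge1$ now be a frequency in time. We take
$$\alpha:=\frac{\beta}{2b}+\Big(\frac{\beta^2}{4b^2}-\frac{i\beta k}{b}\Big)^{1/2},\qquad\text{which solves}\quad \alpha-\frac{b\alpha^2}{\beta}=ik .$$
As $k\to\infty$, the ratio $\alpha/\sqrt k$ tends to $(-i\beta/b)^{1/2}$, whose argument is $\pm\pi/4$. So for large $k$ we have $\alpha\in\Sigma$ and $c\sqrt k\le|\alpha|\le C\sqrt k$. With $\mu:=\alpha^2/\beta=(\alpha-ik)/b$, Lemma \ref{lem} gives
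\begin{equation}\label{keyx}
\phi''-ik\phi=\mu\psi+r,\qquad |r|\le Ce^{-c\sqrt k},\qquad \Re\mu=\frac{\Re\alpha}{b}\ge c\sqrt k .
\end{equation}

\subsection{Proof of ill-posedness in space}
Suppose that $u$ is a solution as in Theorem \ref{th3}, and let $\hat u_k(x,y)$ be its $k$th Fourier coefficient in $t$. The function $q(x):=\la\hat u_k(x),\psi\ra$ is continuous on $[0,X]$ and bounded uniformly in $k$. By \eqref{tested} and \eqref{keyx},
$$q'=\la\hat u_k,\phi''-ik\phi\ra=\mu q+\la\hat u_k,r\ra .$$
It follows that, for large $k$,
$$|q(0)|=\Big|e^{-\mu X}q(X)-\int_0^Xe^{-\mu x}\la\hat u_k(x),r\ra\,dx\Big|\le Ce^{-c\sqrt k}.$$
On the other hand, by Fubini's theorem,
$$q(0)=\hat h_k\la\chi,\psi\ra=\hat h_k\la w,\phi\ra,\qquad w:=u_s\chi-u_s'\int_0^y\chi .$$
Since $w(a)=b\ne0$, the limit \eqref{dirac} shows that $|q(0)|\ge c\,k^{-1/4}e^{-\sqrt k/\ln k}$ for large $k$. This contradiction proves Theorem \ref{th3}. \qed

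\subsection{Closing comments}
The proofs of Theorems \ref{th1} and \ref{th3} use the equations only for $y\in I$. No other choice of conditions at the wall or at infinity can therefore restore existence. Nor is the datum special. If $h_0$ is real, $w$ is continuous with $w(a)\neq0$, and the linearized IVP with datum $h_0(x)w(y)$ has a solution in $L^\infty(0,T;L^2)$, then \eqref{dirac} and \eqref{upper} force $h_0$ to be of Gevrey class $2$. This is the class in which \cite{DG} proves well-posedness.

\medskip
The method also gives non-existence in the unsteady setting of \cite{DK2}, with the Gevrey exponent and the time scale $k^{-1/4}$ found there. Let $\tilde u_s(t,y)$ be the convolution of the heat kernel with the odd extension of $u_s$, and put
$$E(t,y):=\tilde u_s(t,y)-b-\beta(y-a)^2-2\beta t .$$
Then $E(t)$ is the convolution of the heat kernel with $E(0)$, which vanishes on $I$ and grows quadratically. Hence $|E|+|\pa_yE|\le Ce^{-c/t}$ on the support of $\chi$, for $0<t\le1$.

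Let $u\in L^\infty(0,T;L^2(\T\times\RR_+))$ and $v=-\pa_x\int_0^yu$ solve the equation linearized at $\tilde u_s$. For $y\in I$, they solve \eqref{P} with
$$F=-2\beta t\,\pa_xu-\pa_x\Big(Eu-\pa_yE\int_0^yu\Big).$$
The derivation of the equation in \eqref{ode} is valid for any distribution $F$, and here it gives
$$p'=(\lambda-2i\beta kt)\,p+O\big(e^{-c\sqrt k}+ke^{-c/t}\big),\qquad 0<t<\min(1,T).$$
The coefficient of $p$ still has real part $\sqrt{|\beta|k/2}$. Integrating over $0\le t\le k^{-1/4}$, we get $|p(0)|\le Ce^{-c_0k^{1/4}}$ for large $k$, where $c_0>0$ depends only on $u_s$ and $\chi$. In view of \eqref{dirac}, the Gevrey $4$ datum
$$\chi(y)\sum_{k\ge1}e^{-\sigma k^{1/4}}\cos kx,\qquad 0<\sigma<c_0,$$
has no such solution, for any $T>0$.

\begin{thebibliography}{99}

\bibitem{CHT} S. J. Cowley, L. M. Hocking and O. R. Tutty, \emph{The stability of solutions of the classical unsteady boundary-layer equation}, Phys. Fluids 28 (1985), 441--443.

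\bibitem{DK1} F. De Anna and J. Kortum, \emph{Linear instability of the Prandtl equations via hypergeometric functions and the harmonic oscillator}, arXiv:2503.02417 (2025).

\bibitem{DK2} F. De Anna and J. Kortum, \emph{Hadamard ill-posedness of the linearised Prandtl equations in Gevrey spaces}, arXiv:2606.13542 (2026).

\bibitem{DG} H. Dietert and D. G\'erard-Varet, \emph{Well-posedness of the Prandtl equations without any structural assumption}, Ann. PDE 5 (2019), Paper No. 8.

\bibitem{GD} D. G\'erard-Varet and E. Dormy, \emph{On the ill-posedness of the Prandtl equation}, J. Amer. Math. Soc. 23 (2010), 591--609.

\bibitem{GN} D. G\'erard-Varet and T. Nguyen, \emph{Remarks on the ill-posedness of the Prandtl equation}, Asymptot. Anal. 77 (2012), 71--88. Theorem numbers refer to arXiv:1008.0532.

\bibitem{GT} Y. Guo and I. Tice, \emph{Compressible, inviscid Rayleigh--Taylor instability}, Indiana Univ. Math. J. 60 (2011), 677--712.

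\bibitem{Hi} D. C. Hill, \emph{Adjoint systems and their role in the receptivity problem for boundary layers}, J. Fluid Mech. 292 (1995), 183--204.

\bibitem{Ho} L. H\"ormander, \emph{Differential equations without solutions}, Math. Ann. 140 (1960), 169--173.

\bibitem{JO} I.-J. Jeong and S.-J. Oh, \emph{Illposedness for dispersive equations: degenerate dispersion and Takeuchi--Mizohata condition}, arXiv:2308.15408 (2023).

\bibitem{Me} G. M\'etivier, \emph{Remarks on the well-posedness of the nonlinear Cauchy problem}, Contemp. Math. 368, Amer. Math. Soc., 2005, 337--356.

\bibitem{NT} K. Ndoumajoud and B. Texier, \emph{On M\'etivier's Lax--Mizohata theorem and extensions to weak defects of hyperbolicity. Part one}, arXiv:2012.08222 (2020).

\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.

\bibitem{SC} M. Sammartino and R. E. Caflisch, \emph{Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space. I. Existence for Euler and Prandtl equations}, Comm. Math. Phys. 192 (1998), 433--461.

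\end{thebibliography}

\end{document}
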